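\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ind}{\mathrm{ind}}
\title{On the index of the circular units in Rubin's group of special units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We answer in the negative Rubin's question whether every special unit of a real
abelian field is circular. We give a criterion for a unit to be special, in terms
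of a universal distribution depending on a parameter. We apply it to fields whose
ramified primes are indexed by points of a plane cubic, and we deduce that every
finite abelian group embeds in the quotient of the special units by Sinnott's
circular units of some real abelian field.
\end{abstract}

\section{Introduction}

Rubin defined the special units of an abelian field in \cite{Ru87}, in order to
isolate the property of circular units on which Thaine's method \cite{Th} rests.
A unit is special if, for almost every totally split prime $q$, its square is
congruent to a unit of relative norm $1$ in an extension ramified at $q$. Rubin
proved that such units give annihilators of ideal classes, and that the circular
units in the sense of Sinnott \cite{Si} are special. Whether there are any others
is a question that goes back to his paper; it was taken up by Seo \cite{Se04,Se08}.
Results are known on either side of it. If one asks for a complete Euler system,
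there is essentially only the cyclotomic one: this is Coleman's conjecture, proved
by Bullach, Burns, Daoud and Seo \cite{BBDS}. If one keeps only certain primes $q$,
modulo which the ramified primes are high powers, one obtains the semispecial units
of Greither and Ku\v{c}era \cite{GK04,GK21}, and these include nontrivial roots of
circular units. To our knowledge no special unit outside Sinnott's group was known.

We show here that such units exist. The difficulty is that the residues of the
ramified primes modulo $q$ cannot be controlled. We record them in a universal
distribution with a parameter, where they become the positions of a family of lines
in a three-dimensional space. For suitable fields with Galois group $(\Z/M\Z)^3$,
the fact that a cubic surface cannot contain too many lines then produces an $M$-th
root of a circular unit which satisfies Rubin's condition for all $q$ at once. Its
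order modulo the circular units is $M$, up to a factor bounded independently of $M$
(Theorem \ref{main}). We finally construct these fields. It follows that for all but
finitely many primes $p$ there are counterexamples of degree $p^3$, and that every
finite abelian group occurs inside the quotient of the special units by the circular
units (Theorem \ref{all}).

\section{Notation and definitions}\label{nota}

Throughout, $F$ is a real abelian number field, and we write:
\begin{list}{}{}
\item $\mu_m$:= the group of $m$-th roots of unity, and $F_m:=F\cap\Q(\mu_m)$.
\item $\zeta_\ell$:= a fixed generator of $\mu_\ell$ for $\ell$ prime, and
$\zeta_d:=\prod_{\ell\mid d}\zeta_\ell$ for $d$ squarefree.
\item $D(F)$:= the subgroup of $F^\times$ generated by $-1$ and the numbers
$\N_{\Q(\mu_m)/F_m}(1-\zeta)$, where $m\geq2$ and $1\neq\zeta\in\mu_m$. It contains
$\Q^\times$.
\item $C(F)$:= the group of units lying in $D(F)$, that is, Sinnott's group of
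circular units.
\item $F(q)$:= the field $F(\zeta_q+\zeta_q^{-1})$, for $q$ an odd prime.
\item $s(X)$:= the sum of the elements of a finite group $X$ in its group ring.
\item $e_\chi$:= the idempotent attached to a complex character $\chi$.
\end{list}
A vector with integer coordinates is called primitive if these have no common divisor
greater than $1$.

\begin{definition}[Rubin \cite{Ru87}]
A unit $\varepsilon$ of $F$ is \emph{special} if, for all but finitely many primes $q$
which split completely in $F$, there is a unit $u$ of $F(q)$ such that
$\N_{F(q)/F}(u)=1$ and $u\equiv\varepsilon^2$ modulo every prime above $q$.
\end{definition}

The special units form a group $\Sp(F)$, and $C(F)\subset\Sp(F)$ by \cite{Ru87}. If
$F\subset F'$ then $\Sp(F)\subset\Sp(F')$, since restriction identifies
$\Gal(F'(q)/F')$ with $\Gal(F(q)/F)$ when $q$ is unramified in $F'$.

If $\ell$ is a prime and $\xi\neq1$ is a root of unity of order prime to $\ell$, then
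\begin{equation}\label{dist}
\prod_{1\neq\zeta\in\mu_\ell}(1-\xi\zeta)=\frac{1-\xi^\ell}{1-\xi}.
\end{equation}
Suppose that $F\subset\Q(\mu_n)$ with $n$ squarefree. For $1<d\mid n$ put
$\eta_d:=\N_{\Q(\mu_d)/F_d}(1-\zeta_d)$. We use three classical facts
(see \cite{Si,Le,Wa}).
\begin{itemize}
\item[(a)] The group $D(F)$ is generated by $\Q^\times$ and the conjugates of the
$\eta_d$. The number $1-\zeta_d$ is a unit when $d$ is composite.
\item[(b)] If $d>1$ and $d\ell\mid n$ with $\ell$ prime, then
$\N_{F_{d\ell}/F_d}(\eta_{d\ell})=\eta_d^{\Fr_\ell-1}$, where $\Fr_\ell$ is the
Frobenius automorphism of $\ell$. This follows from (\ref{dist}).
\item[(c)] If $\chi$ is a character of $\Gal(F/\Q)$ of conductor $d>1$, then
$e_\chi\eta_d\neq0$ in $\C\otimes F^\times$. This is the non-vanishing of
$L(1,\chi)$.
\end{itemize}

\section{A universal distribution with a parameter}\label{univ}

Let $\ell_0,\ell_1,\dots,\ell_r$ be distinct odd primes with product $n$. For
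$J\subset\{0,\dots,r\}$ put $n_J:=n/\prod_{j\in J}\ell_j$. The group
$\Delta:=\Gal(\Q(\mu_n)/\Q)$ is the direct product of its inertia subgroups
$\Delta_i\simeq(\Z/\ell_i\Z)^\times$, and we write $\sigma_i$ for the components of
$\sigma\in\Delta$. Let $\Fr_i\in\Delta$ act as the $\ell_i$-th power on
$\mu_{n/\ell_i}$ and trivially on $\mu_{\ell_i}$. Put
$$I:=\{1,\dots,r\},\qquad R:=\Z[\lambda,\lambda^{-1}],\qquad T:=\lambda-1,$$
where $\lambda$ is an indeterminate. The index $0$ is left out of $I$ so that $n_J>1$
for all $J\subset I$.

Given positive integers $\beta=(\beta_i)_{i\in I}$, let $U(\beta)$ be the
$R[\Delta]$-module with generators $x_J$, $J\subset I$, and relations
\begin{align}
\sigma x_J&=x_J &&\text{for }\sigma\in\Delta_j,\ j\in J,\label{rel1}\\
s(\Delta_i)\,x_J&=(\lambda^{\beta_i}\Fr_i-1)\,x_{J\cup\{i\}}
&&\text{for }i\in I\setminus J.\label{rel2}
\end{align}
The next statement is a variant of Kubert's theorem \cite{Ku}; see also
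\cite[Ch.~4]{Ru00} and \cite{Ou}. As in \cite{Ku} and \cite[\S3]{BO}, one compares the
universal module with an explicit distribution with values in a group algebra. The
decomposition of $\Delta$ as the direct product of its inertia subgroups matters here:
without it, torsion can occur \cite[\S5]{BO}.

\begin{theorem}\label{free}
The $R$-module $U(\beta)$ is free of rank $\#\Delta$.
\end{theorem}

\begin{proof}
For $\sigma\in\Delta$ put $J(\sigma):=\{j\in I\mid\sigma_j=1\}$. We first show that the
$\#\Delta$ elements $\sigma x_{J(\sigma)}$ generate $U(\beta)$ over $R$. Consider any
$\sigma x_J$. By (\ref{rel1}) we may assume that $J\subset J(\sigma)$. If
$i\in J(\sigma)\setminus J$, then (\ref{rel2}) gives
$$\sigma x_J=\sigma(\lambda^{\beta_i}\Fr_i-1)x_{J\cup\{i\}}
-\sum_{1\neq\delta\in\Delta_i}\sigma\delta x_J.$$
We conclude by descending induction on $\#J$ and, for fixed $J$, by induction on
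$\#(J(\sigma)\setminus J)$.

The element $\lambda^{\beta_i}\Fr_i-1$ divides $\lambda^{\beta_i\#\Delta}-1$, so it is
invertible in $\Q(\lambda)[\Delta]$. The rule
$$x_J\longmapsto\prod_{j\in J}s(\Delta_j)\,(\lambda^{\beta_j}\Fr_j-1)^{-1}$$
respects (\ref{rel1}) and (\ref{rel2}). It defines a homomorphism
$U(\beta)\to\Q(\lambda)[\Delta]$ whose image contains $R[\Delta]$. Thus $U(\beta)$ has
rank at least $\#\Delta$, and our generators form a basis.
\end{proof}

By (\ref{dist}) there is a $\Delta$-equivariant homomorphism
$$\rho\colon U(\beta)\longrightarrow\Q(\mu_n)^\times,\qquad
\rho(\lambda^m\sigma x_J)=1-\zeta_{n_J}^{\sigma}.$$
It is trivial on $T\,U(\beta)$. Let $F$ be a real subfield of $\Q(\mu_n)$ and
$H:=\Gal(\Q(\mu_n)/F)$. Then $\rho$ maps $U(\beta)^H$ into $F^\times$.

\begin{proposition}\label{crit}
Let $\varepsilon$ be a unit of $F$ and $\kappa\geq1$ an integer. Suppose that
$\varepsilon\in\rho\bigl(U(\kappa b)^H\bigr)$ for every primitive vector
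$b=(b_i)_{i\in I}$ with positive coordinates. Then $\varepsilon$ is special.
\end{proposition}

\begin{proof}
Let $q\nmid 2n$ be a prime which splits completely in $F$. Choose a primitive root
$h_0$ modulo $q$ and positive integers $a_i$ with $\ell_i\equiv h_0^{a_i}\pmod q$ for
$i\in I$. Let $a$ be their greatest common divisor, and put $h:=h_0^a$ and
$b_i:=a_i/a$. Then $b$ is primitive and $\ell_i\equiv h^{b_i}\pmod q$.

As an abelian group, $U(\kappa b)$ is generated by the symbols $\lambda^m\sigma x_J$,
subject to the products of (\ref{rel1}) and (\ref{rel2}) by the elements
$\lambda^m\sigma$. Put
$$\rho_q(\lambda^m\sigma x_J):=1-\zeta_{n_J}^{\sigma}\,\zeta_q^{h^{k}},
\qquad k=\lfloor m/\kappa\rfloor.$$
This clearly respects (\ref{rel1}). To check (\ref{rel2}), apply (\ref{dist}) to
$\ell=\ell_i$ and $\xi=\zeta_{n_{J\cup\{i\}}}^{\sigma}\zeta_q^{h^k}$, and note that
$$\xi^{\ell_i}=\zeta_{n_{J\cup\{i\}}}^{\sigma\Fr_i}\,\zeta_q^{h^{k+b_i}},
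\qquad k+b_i=\lfloor(m+\kappa b_i)/\kappa\rfloor.$$
We obtain a homomorphism $\rho_q\colon U(\kappa b)\to\Q(\mu_{nq})^\times$, equivariant
for $\Delta\simeq\Gal(\Q(\mu_{nq})/\Q(\mu_q))$. Its values are units, because the roots
of unity involved have order divisible by $\ell_0q$. For every $x\in U(\kappa b)$ we
have
$$\N_{\Q(\mu_{nq})/\Q(\mu_n)}\,\rho_q(x)=\rho(x)^{\Fr_q-1},
\qquad \rho_q(x)\equiv\rho(x)\ \text{ modulo every prime above }q.$$
Indeed both formulas hold for the generators, the first by (\ref{dist}), and the values
of $\rho$ are units at $q$.

Now take $v\in U(\kappa b)^H$ with $\rho(v)=\varepsilon$. Then $u_0:=\rho_q(v)$ is a
unit of $F(\mu_q)$, congruent to $\varepsilon$ modulo the primes above $q$. Its norm to
$F$ is $\varepsilon^{\Fr_q-1}=1$. The primes above $q$ are totally ramified in
$F(\mu_q)/F$, so $u:=\N_{F(\mu_q)/F(q)}(u_0)$ is congruent to $\varepsilon^2$, and it
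has norm $1$ to $F$.
\end{proof}

\section{On cubic polynomials vanishing on twenty-eight lines}\label{lines}

The data chosen in this section are fixed for the rest of the paper. They involve no
number field.

Let $V:=\Q^3$ and let $\Theta:=X^3-2Z^3-Y^2Z$, a cubic form on $V$. The curve
$\Theta=0$ is smooth. It has infinitely many rational points, as $(3,5)$ is a point of
infinite order on $y^2=x^3-2$. Choose vectors $P_0,\dots,P_{28}\in V$ representing $29$
distinct points of this curve. Then choose linear forms $\tau_0,\dots,\tau_{28}$ on $V$
such that
\begin{itemize}
\item[(i)] $\langle\tau_i,P_j\rangle=0$ if and only if $i=j$;
\item[(ii)] any three of the $\tau_i$ are linearly independent.
\end{itemize}
This can be done one form at a time. The line $\tau_i=0$ of the projective plane must
pass through $P_i$, and must avoid the other $P_j$ and the intersection points of the
lines already chosen. By (i), none of these finitely many points is $P_i$.

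Let $L:=\sum_i\Z\tau_i$, a lattice of rank $3$ in the dual of $V$, and let
$L^\vee\subset V$ be the dual lattice. We scale the $P_i$ so that they lie in $L^\vee$.
For each $i$ choose $g_i\in L$, not proportional to $\tau_i$, with
$\langle g_i,P_i\rangle=0$. Replacing $g_i$ by a multiple, we may write
\begin{equation}\label{aij}
g_i=\sum_{j\neq i}a_{ij}\tau_j\qquad\text{with all }a_{ij}\in2\Z.
\end{equation}
Finally choose an integer $\kappa\geq1$ and vectors $w_i\in L^\vee$ such that
$\langle\tau_i,w_i\rangle=0$ and $\langle g_i,w_i\rangle=\kappa$ for all $i$.

\begin{lemma}\label{27}
Let $b=(b_1,\dots,b_{28})\in\C^{28}$ be nonzero. Then no nonzero polynomial of degree
at most $3$ on $\C\otimes V$ vanishes on all the lines $b_iw_i+\C P_i$,
$1\leq i\leq28$.
\end{lemma}

\begin{proof}
Suppose that such a polynomial exists. Its homogeneous part of highest degree vanishes
at $P_1,\dots,P_{28}$. By B\'ezout's theorem this part is a nonzero scalar multiple of
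$\Theta$. So the polynomial defines a cubic surface $S\subset\mathbb{P}^3$ whose section
by the plane at infinity is the smooth curve $\Theta=0$. In particular $S$ is
irreducible and smooth at infinity, and therefore has only finitely many singular
points.

A complex cubic surface with finitely many singular points, if it is not a cone,
contains at most $27$ lines (see \cite{BW} or \cite[Ch.~9]{Do}). As $S$ contains $28$
distinct lines, it is a cone over the curve $\Theta=0$, with vertex $v\in\C\otimes V$.
That curve contains no line, so every line of $S$ passes through $v$. Hence
$\langle\tau_i,v\rangle=0$ and $\langle g_i,v\rangle=\kappa b_i$ for $1\leq i\leq28$.
The first equations give $v=0$, and the second then give $b=0$.
\end{proof}

Fix a basis of $L^\vee$. By a \emph{cubic polynomial with coefficients in an abelian
group} $A$ we mean an expression $E(w)=\sum_{|\alpha|\leq3}w^\alpha E_\alpha$, where
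$E_\alpha\in A$ and $w^\alpha$ runs over the $20$ monomials of degree at most $3$ in the
coordinates of $w\in L^\vee$.

\begin{proposition}\label{kill}
There is an integer $c\geq1$ with the following property. Let $b\in\Z^{28}$ be
primitive, and let $E$ be a cubic polynomial with coefficients in any abelian group. If
$E(b_iw_i+tP_i)=0$ for $1\leq i\leq28$ and all $t\in\Z$, then $cE_\alpha=0$ for all
$\alpha$.
\end{proposition}

\begin{proof}
Let $B_1,\dots,B_{28}$ be indeterminates. Consider the matrix with entries
$(B_iw_i+tP_i)^\alpha\in\Z[B_1,\dots,B_{28}]$, whose rows are indexed by the pairs
$(i,t)$ with $0\leq t\leq3$, and whose $20$ columns are indexed by $\alpha$. A complex
polynomial of degree at most $3$ which vanishes at four points of a line vanishes on the
line. So, by Lemma \ref{27}, the minors of order $20$ have no common zero in
$\C^{28}\setminus\{0\}$. By the Nullstellensatz there are integers $c,e\geq1$ such that
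all the $cB_i^e$ lie in the ideal of $\Z[B_1,\dots,B_{28}]$ generated by these minors.

Now substitute $b$ for $B$. The integers $b_i^e$ have no common divisor, so $c$ is an
integral linear combination of the values of the minors. By Cramer's rule each of these
values kills every $E_\alpha$.
\end{proof}

For $b=0$ the conclusion of Lemma \ref{27} fails, since $\Theta$ vanishes on the lines
$\C P_i$. We need a version of this fact in group rings. For $J\subset\{0,\dots,28\}$
put $L_J:=L/\sum_{j\in J}\Z\tau_j$. We write $[\gamma]$ for the element of a group ring
which corresponds to $\gamma$.

\begin{proposition}\label{family}
There are elements $\varphi_J\in\Z[L_J]$, for $J\subset\{0,\dots,28\}$, and a vector
$w_*\in L^\vee$, with the following two properties. First,
\begin{equation}\label{phi}
\text{the image of }\varphi_J\text{ in }\Z[L_{J\cup\{i\}}]\text{ is }
([g_i]-1)\,\varphi_{J\cup\{i\}}\qquad\text{for all }i\notin J.
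\end{equation}
Second, if $\varphi_\emptyset=\sum_{\gamma\in L}\varphi(\gamma)[\gamma]$, then the
integer $m_0:=\sum_{\gamma\in L}\varphi(\gamma)\langle\gamma,w_*\rangle^3$ is not zero.
\end{proposition}

\begin{proof}
Let $\mathfrak m$ be the augmentation ideal of the noetherian ring $\Q[L]$. Let
$\mathcal V$ be the module of families $\varphi_J\in\Q[L_J]$ which satisfy (\ref{phi})
and vanish for $\#J\geq3$. It is the kernel of a homomorphism between finitely generated
$\Q[L]$-modules. Completion at $\mathfrak m$ is exact on such modules, so
$\widehat{\mathcal V}$ is the module of families subject to the same conditions in the
completions of the $\Q[L_J]$.

The map $[\gamma]\mapsto\exp(\gamma)$ identifies the completion of $\Q[L]$ with the ring
of formal power series on $V$. The series $\exp(\gamma)-1$ is the product of $\gamma$ by
a unit. Hence the completion of $\Q[L_J]$ is the ring of formal power series on
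$V_J:=\bigcap_{j\in J}\ker\tau_j$. For $\#J\leq2$ put
$$\widehat\varphi_J:=\Theta\Big/\prod_{j\in J}\bigl(\exp(g_j)-1\bigr),$$
numerator and denominator being restricted to $V_J$. This is a power series. Indeed, if
$J=\{i\}$, then $g_i$ is a nonzero linear form on the plane $V_J$, and $\Theta$ vanishes
on its kernel $\Q P_i$. If $J=\{i,j\}$, then $V_J$ is a line which by (i) contains
neither $P_i$ nor $P_j$. So $g_i$ and $g_j$ are nonzero on $V_J$, and since $\Theta$ has
degree $3$, the quotient is a power series without constant term. By (ii) we have
$V_J=0$ for $\#J\geq3$. Therefore the $\widehat\varphi_J$, extended by zero, form an
element of $\widehat{\mathcal V}$.

The map $\mathcal V\to\widehat{\mathcal V}/\mathfrak m^4\widehat{\mathcal V}$ is
surjective. So there is a family in $\mathcal V$ whose term of index $\emptyset$ agrees
with $\Theta$ up to terms of degree at least $4$. Multiply it by an integer $k\geq1$
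which clears all denominators. Comparing terms of degree $3$, we find that the resulting
family satisfies $\sum_\gamma\varphi(\gamma)\langle\gamma,w\rangle^3=6k\,\Theta(w)$ for
all $w\in V$. It remains to choose $w_*\in L^\vee$ with $\Theta(w_*)\neq0$.
\end{proof}

\section{The case of fields with group $(\Z/M\Z)^3$}\label{fields}

\subsection{Statement of the results}

Let $M\geq2$ be an integer. An \emph{admissible system of exponent} $M$ consists of
distinct primes $\ell_0,\dots,\ell_{28}\equiv1\pmod{4M}$ and surjective homomorphisms
$\ind_j\colon(\Z/\ell_j\Z)^\times\to\Z/M\Z$ such that
$$\ind_j(\ell_i)\equiv a_{ij}\pmod M\qquad\text{for all }i\neq j,$$
where the $a_{ij}$ are those of (\ref{aij}). Such systems are constructed in Section
\ref{examples}. We use the notation of Section \ref{univ} with $r=28$, and we put
$G:=L/ML\simeq(\Z/M\Z)^3$. The homomorphism
$$\pi\colon\Delta\longrightarrow G,\qquad
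\pi(\sigma):=\sum_{j=0}^{28}\ind_j(\sigma_j)\,\tau_j,$$
is surjective. It kills complex conjugation, because $-1$ is an $M$-th power modulo each
$\ell_j$. Let $H$ be its kernel. The fixed field $F$ of $H$ is real, and we identify
$\Gal(F/\Q)$ with $G$. We call $F$ the \emph{field of the system}. By construction,
\begin{equation}\label{local}
\pi(\Delta_i)\text{ is generated by }\tau_i,\qquad\text{and}\qquad\pi(\Fr_i)=g_i.
\end{equation}

Put $c_1:=2c\,|m_0|$, with $c$ and $m_0$ as in Propositions \ref{kill} and
\ref{family}. This positive integer depends neither on $M$ nor on the system.

\begin{theorem}\label{main}
Let $F$ be the field of an admissible system of exponent $M$. There is a special unit
$\varepsilon$ of $F$ whose order in $\Sp(F)/C(F)$ divides $M$ and is a multiple of
$M/\gcd(M,c_1)$.
\end{theorem}

\begin{corollary}\label{prime}
If $p$ is a prime not dividing $c_1$, the field $F$ of an admissible system of exponent
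$p$ has degree $p^3$, and $p$ divides $[\Sp(F):C(F)]$.
\end{corollary}

\begin{proof}[Proof of the corollary]
Take $M=p$ in the theorem. The class of $\varepsilon$ then has order $p$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Choose a representative $\tilde\gamma\in L$ of each $\gamma\in G$, and consider the
circular unit
$$y:=\prod_{\gamma\in G}\gamma(\eta_n)^{\langle\tilde\gamma,w_*\rangle^3}.$$
It is a derivative of order three of $\eta_n$, of the kind used by Darmon in \cite{Da}.
We first extract a special root of a fixed power of $y$, and then show that this root is
far from being circular.

\begin{proposition}\label{root}
There is $\varepsilon\in\Sp(F)$ such that $\varepsilon^M=y^{2c}$.
\end{proposition}

\begin{proof}
Let $b\in\Z^{28}$ be primitive with positive coordinates. Put $U:=U(\kappa b)$ and
$W:=U^H$, and let $\mathfrak a$ be the ideal $(M,T^4)$ of $R$. For $\gamma\in G$ put
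$$z_\gamma:=\sum_{\pi(\sigma)=\gamma}\sigma x_\emptyset\in W,
\qquad\text{and let}\qquad
z:=\sum_{\gamma\in G}\langle\tilde\gamma,w_*\rangle^3z_\gamma.$$
Then $\rho(z_\gamma)=\gamma(\eta_n)$ and $\rho(z)=y$. Consider the polynomial
$$f(X):=6+6XT+3X(X-1)T^2+X(X-1)(X-2)T^3\in R[X].$$
For $m\in\Z$ the class of $f(m)$ modulo $\mathfrak a$ depends only on $m$ modulo $M$.
The binomial formula gives $f(m)\equiv6\lambda^m\pmod{T^4}$, and so
\begin{equation}\label{shift}
\lambda^kf(m-k)\equiv f(m)\pmod{\mathfrak a}\qquad\text{for all }k,m\in\Z.
\end{equation}
Expanding in the coordinates of $w\in L^\vee$, we regard
$$E(w):=\sum_{\gamma\in G}f(\langle\tilde\gamma,w\rangle)\,z_\gamma$$
as a cubic polynomial with coefficients in $W/\mathfrak aW$. Its homogeneous part of
degree $3$ takes the value $T^3z$ at $w_*$.

We claim that $E(w)=0$ when $w=b_iw_i+tP_i$, with $1\leq i\leq28$ and $t\in\Z$. For a
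coset $\Gamma$ of $\pi(\Delta_i)$ in $G$, let $z'_\Gamma$ be the sum of the elements
$\sigma x_{\{i\}}$, where $\sigma$ runs over the classes of $\Delta/\Delta_i$ lying above
$\Gamma$. These classes are permuted by $H$, so $z'_\Gamma\in W$. By (\ref{rel2}) and
(\ref{local}),
$$\sum_{\gamma\in\Gamma}z_\gamma=\lambda^{\kappa b_i}z'_{\Gamma+g_i}-z'_\Gamma.$$
Since $\langle\tau_i,w\rangle=0$, the integers $\langle\tilde\gamma,w\rangle$ for
$\gamma\in\Gamma$ are all congruent modulo $M$ to one integer $m_\Gamma$. Since
$\langle g_i,w\rangle=\kappa b_i$, we have
$m_{\Gamma-g_i}\equiv m_\Gamma-\kappa b_i\pmod M$. Therefore, in $W/\mathfrak aW$,
$$E(w)=\sum_\Gamma\bigl(\lambda^{\kappa b_i}f(m_\Gamma-\kappa b_i)-f(m_\Gamma)\bigr)
z'_\Gamma,$$
and this is zero by (\ref{shift}). The claim is proved.

Proposition \ref{kill} now gives $cT^3z\in\mathfrak aW$. So there is $z''\in W$ with
$T^3(cz-Tz'')\in MU$. By Theorem \ref{free}, the module $U/MU$ is free over
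$(\Z/M\Z)[\lambda,\lambda^{-1}]$, a ring in which $T$ is not a zero divisor. Hence
$$cz-Tz''=Mv\qquad\text{for some }v\in U.$$
The left side is fixed by $H$ and $U$ is torsion-free, so $v\in W$. Applying $\rho$, we
get $\rho(v)\in F^\times$ and $\rho(v)^M=y^c$.

Thus $\rho(v)$ is a unit of $F$. As $F$ is real, the last equation determines it up to
sign. So $\varepsilon:=\rho(2v)$ does not depend on $b$. It is special by Proposition
\ref{crit}.
\end{proof}

\begin{remark}
The division by $M$ above uses that $M$ and $\lambda-1$ form a regular sequence. The same
principle underlies the comparison of Sinnott's and Washington's units in cyclotomic
$\Z_p$-extensions \cite{KN,Be}. There a single direction of deformation is given. Here
one root has to serve for every direction $b$.
\end{remark}

\begin{proposition}\label{form}
There is a linear form $\psi$ on $\C\otimes D(F)$ which vanishes on $\Q^\times$, takes
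integer values on $D(F)$, and satisfies $\psi(y)\equiv-m_0\pmod M$.
\end{proposition}

\begin{proof}
In this proof $J$ denotes a proper subset of $\{0,\dots,28\}$. Let $G_J$ be the subgroup
of $G$ generated by the $\tau_j$, $j\in J$. By (\ref{local}) its fixed field is
$F_{n_J}$. Lift $\varphi_J$ to $\Z[L]$, project the lift to $\Z[G]$, and multiply by
$s(G_J)$. The result $\omega_J\in\Z[G]$ does not depend on the lift. It has augmentation
zero, by (\ref{phi}) applied to any $i\notin J$.

Let $\chi$ be a nontrivial character of $G$, and put
$J_\chi:=\{i\mid\chi(\tau_i)=1\}$. This is a proper subset, and the conductor of $\chi$
is $n_{J_\chi}$. If $J\not\subset J_\chi$, then $e_\chi\eta_{n_J}=0$ and
$e_\chi\omega_J=0$, because $\eta_{n_J}$ and $\omega_J$ are fixed by $G_J$. If
$J\subset J_\chi$, then fact (b) of Section \ref{nota} and (\ref{local}) give
$$[G_{J_\chi}:G_J]\;e_\chi\eta_{n_J}
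=\prod_{i\in J_\chi\setminus J}(\chi(g_i)-1)\;e_\chi\eta_{n_{J_\chi}}.$$
In this case $e_\chi\omega_J=\#G_J\,\chi(\varphi_J)\,e_\chi$, so (\ref{phi}) gives
likewise
$$[G_{J_\chi}:G_J]\;e_\chi\omega_J
=\prod_{i\in J_\chi\setminus J}(\chi(g_i)-1)\;e_\chi\omega_{J_\chi}.$$

By facts (a) and (c), the space $e_\chi(\C\otimes D(F))$ is thus a line with basis
$e_\chi\eta_{n_{J_\chi}}$. Define a $G$-equivariant linear map
$\Psi\colon\C\otimes D(F)\to\C[G]$ by sending this basis vector to
$e_\chi\omega_{J_\chi}$ for each $\chi\neq1$, and the $G$-invariants to zero. The
formulas above show that $e_\chi\Psi(\eta_{n_J})=e_\chi\omega_J$ for all $J$ and all
$\chi\neq1$. For $\chi=1$ both sides vanish. So $\Psi(\eta_{n_J})=\omega_J$. Since
$\Psi$ kills $\Q^\times$, fact (a) gives $\Psi(D(F))\subset\Z[G]$.

Let $\psi(x)$ be the coefficient of $[0]$ in $\Psi(x)$. We have
$\Psi(y)=\sum_{\gamma\in G}\langle\tilde\gamma,w_*\rangle^3[\gamma]\,\omega_\emptyset$,
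and $\omega_\emptyset$ is the image of $\varphi_\emptyset$. Hence
$$\psi(y)\equiv\sum_{\gamma\in L}\varphi(\gamma)\langle-\gamma,w_*\rangle^3=-m_0
\pmod M.\qedhere$$
\end{proof}

We can now finish the proof of the theorem. Let $\varepsilon$ be the unit of Proposition
\ref{root}. Since $\varepsilon^M=y^{2c}$ is circular, the order of $\varepsilon$ modulo
$C(F)$ divides $M$. Moreover $\varepsilon$ defines an element of $\C\otimes D(F)$, and
\begin{equation}\label{value}
\psi(\varepsilon)=\frac{2c\,\psi(y)}{M}\in\pm\frac{c_1}{M}+\Z.
\end{equation}
If $\varepsilon^k\in C(F)$, then $k\psi(\varepsilon)$ is an integer, so $M$ divides
$c_1k$. This proves Theorem \ref{main}.\qed

\section{Construction of fields with $\Sp(F)\neq C(F)$}\label{examples}

It remains to produce admissible systems. Taking several of them at once, we obtain the
following.

\begin{theorem}\label{all}
For every $M\geq2$, infinitely many fields arise from admissible systems of exponent
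$M$. In particular, for all but finitely many primes $p$, there are infinitely many real
abelian fields $F$ of degree $p^3$ with $\Sp(F)\neq C(F)$. Moreover, every finite abelian
group embeds in $\Sp(K)/C(K)$ for infinitely many real abelian fields $K$.
\end{theorem}

The primes are supplied by a standard application of Chebotarev's theorem. The parity
hypothesis avoids any obstruction from quadratic reciprocity.

\begin{lemma}\label{primes}
Let $M\geq2$, and let $(a'_{ij})$, for $1\leq i\neq j\leq t$, be even integers. There are
distinct, arbitrarily large primes $\ell_1,\dots,\ell_t\equiv1\pmod{4M}$ and surjective
homomorphisms $\ind_j\colon(\Z/\ell_j\Z)^\times\to\Z/M\Z$ such that
$\ind_j(\ell_i)\equiv a'_{ij}\pmod M$ for all $i\neq j$.
\end{lemma}

\begin{proof}
Let $K_0:=\Q(\mu_{4M})$ and let $\zeta$ be a generator of $\mu_M$. Suppose that $\ell_j$
and $\ind_j$ have been chosen for $j<k$. Put
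$$K_1:=K_0(\mu_{\ell_1\cdots\ell_{k-1}}),\qquad
K_2:=K_0(\ell_1^{1/M},\dots,\ell_{k-1}^{1/M}).$$
The $\ell_j$ are unramified in $K_0$. So
$\Gal(K_1/K_0)=\prod_{j<k}(\Z/\ell_j\Z)^\times$ and, by Kummer theory,
$\Gal(K_2/K_0)=\mu_M^{k-1}$. Complex conjugation acts trivially on the first group and by
inversion on the second. Hence $\Gal(K_1\cap K_2/K_0)$ is killed by $2$, and any square
of the first group and any square of the second have a common extension to $K_1K_2$.

As the $a'_{ij}$ are even, there is therefore $\theta\in\Gal(K_1K_2/K_0)$ which, for each
$j<k$, multiplies $\ell_j^{1/M}$ by $\zeta^{a'_{jk}}$ and acts on $\mu_{\ell_j}$ through
a class whose image under $\ind_j$ is $a'_{kj}$. By Chebotarev's theorem, $\theta$ is the
Frobenius automorphism of infinitely many primes $\mathfrak l$ of $K_0$ of absolute
degree one. Choose one of large norm $\ell_k$. Then $\ell_k\equiv1\pmod{4M}$ and
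$\ind_j(\ell_k)\equiv a'_{kj}$. Define $\ind_k$ by
$x^{(\ell_k-1)/M}\equiv\zeta^{\ind_k(x)}\pmod{\mathfrak l}$. This homomorphism is
surjective, and $\ind_k(\ell_j)\equiv a'_{jk}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
The first two assertions follow from Lemma \ref{primes}, applied to the matrix
$(a_{ij})$, and from Corollary \ref{prime}.

For the last one it is enough to embed $(\Z/m\Z)^k$, where $m\geq2$ and $k\geq1$. Put
$M:=c_1m$. Apply Lemma \ref{primes} to the block diagonal matrix made of $k$ copies of
$(a_{ij})$. We obtain $k$ admissible systems of exponent $M$ with disjoint sets of
primes. Let $F^{(1)},\dots,F^{(k)}$ be their fields, $n^{(j)}$ the product of the primes
of the $j$-th system, and $\varepsilon_j\in\Sp(F^{(j)})$ the unit of Proposition
\ref{root}. The entries outside the blocks are zero, so the primes of each system split
completely in the fields of the others. Let $K$ be the compositum of the $F^{(j)}$. Its
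Galois group is the product of theirs, and each inertia group lies in one factor. All the
$\varepsilon_j$ belong to $\Sp(K)$.

Fix $j$ and write $F=F^{(j)}$. We claim that
\begin{equation}\label{norm}
\N_{K/F}\,D(K)\subset\Q^\times\cdot D(F)^{[K:F]}.
\end{equation}
By fact (a), it suffices to treat $\eta:=\N_{\Q(\mu_d)/K_d}(1-\zeta_d)$, where $d>1$
divides $n^{(1)}\cdots n^{(k)}$. Put $d_0:=\gcd(d,n^{(j)})$. If $d=d_0$, then $K_d=F_d$
and $\eta\in D(F)$, so that $\N_{K/F}(\eta)=\eta^{[K:F]}$. Otherwise $\N_{K/F}(\eta)$ is a
power of $\N_{\Q(\mu_d)/F_{d_0}}(1-\zeta_d)$. This number is rational if $d_0=1$. If
$d_0>1$ it equals $1$ by (\ref{dist}), since the primes dividing $d/d_0$ split completely
in $F$. This proves (\ref{norm}).

Now suppose that $\varepsilon_1^{t_1}\cdots\varepsilon_k^{t_k}\in C(K)$. For $j'\neq j$
the norm $\N_{K/F}(\varepsilon_{j'})$ is rational. So (\ref{norm}) shows that
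$\varepsilon_j^{t_j[K:F]}$ lies in $\Q^\times\cdot D(F)^{[K:F]}$. Applying the form
$\psi$ of Proposition \ref{form} for $F$, we get $t_j\psi(\varepsilon_j)\in\Z$. By
(\ref{value}), $m$ divides $t_j$.

This holds for every $j$. The subgroup of $\Sp(K)/C(K)$ generated by the $\varepsilon_j$
therefore has $(\Z/m\Z)^k$ as a quotient. It is a finite abelian group, so it also has a
subgroup isomorphic to $(\Z/m\Z)^k$. Since the primes may be taken arbitrarily large, we
obtain infinitely many fields $K$.
\end{proof}

\begin{remark}
The units constructed here are values of $\rho$, so they lie in
$F\cap C(\Q(\mu_n))$, where $C(\Q(\mu_n))$ is the group of circular units of the full
cyclotomic field. They are thus cyclotomic units in the wider sense of Washington
\cite{Wa}. We do not decide whether every special unit belongs to that larger group.
\end{remark}

\end{document}
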